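\documentclass[twoside]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\renewcommand{\k}{\kappa}
\renewcommand{\l}{\lambda}
\renewcommand{\o}{\omega}
\newcommand{\es}{\varnothing}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{\mathord{\restriction}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NS}{{\operatorname{NS}}}
\newcommand{\CU}{\mathrm{CU}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GC}{\operatorname{GC}}
\newcommand{\Sii}{\Sigma^1_1}
\newcommand{\Eq}[2]{{=^{#1}_{#2}}}
\newcommand{\Eg}[1]{{=_{#1}}}
\newcommand{\PlOne}{\textbf{I}}
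\newcommand{\PlTwo}{\textbf{II}}

\swapnumbers
\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Question}{Question}
\newtheorem*{Notation}{Notation}
\newtheorem*{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem{RemarkN}[Thm]{Remark}

\title{Cub Games and the Rigidity of Equality Modulo the Non-stationary Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Equality modulo the $\mu$-non-stationary ideal on $\k^\k$ need not be Borel reducible to
  the same relation on $2^\k$. Since a reduction exists in $L$, a question of Friedman,
  Hyttinen and Kulikov is independent of ZFC. The proof gives a canonical form for all Borel maps
  between such quotients after $\k^+$ Cohen subsets are added to an uncountable $\k=\k^{<\k}$.
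\end{abstract}

\section{Introduction}

We prove that the complexity of equality modulo the non-stationary ideal can depend on the
number of values which the functions are allowed to take. Consistently, even three values cannot
be reduced to two.

For a stationary $S\subset\k$ and a cardinal $2\le\theta\le\k$, let $\Eq{\theta}{S}$ be the
equivalence relation on $\theta^\k$ given by
$$\eta=^\theta_S\xi\iff\{\d\in S\mid\eta(\d)\ne\xi(\d)\}\text{ is non-stationary}.$$
If $S$ is the set $S^\k_\mu$ of ordinals of cofinality $\mu$, we write $\Eq{\theta}{\mu}$.
Borel reducibility is denoted by $\le_B$. Clearly $\Eq{2}{\mu}\le_B\Eq{\k}{\mu}$. Friedman, Hyttinen and
Kulikov \cite{FHK2} asked about the converse; see also \cite{KLLS,HKM}.

\begin{Question}
  Is $\Eq{\k}{\mu}$ Borel reducible to $\Eq{2}{\mu}$?
\end{Question}

These relations are the usual tool for comparing first-order theories by their models of size $\k$.
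The isomorphism relation of a classifiable theory reduces to $\Eq{\k}{\mu}$ \cite{HM}, while for suitable
$\k$ and $\mu$ it is $\Eq{2}{\mu}$ that is reduced to the isomorphism relation of a non-classifiable
theory in \cite{FHK,Mor}. A positive answer would join the two kinds of reduction.

The earlier results on the Question are positive. Hyttinen and Kulikov \cite{HK} showed that in $L$
the number of values can be lowered from $\k=\l^+$ to $\l$. This was improved as follows.

\begin{Thm*}[Hyttinen-Kulikov-Moreno \cite{HKM}]
  If $V=L$, $\k$ is uncountable and $\mu<\k$ are regular, then every $\Sii$ equivalence relation on
  $\k^\k$ is Borel reducible to $\Eq{2}{\mu}$. In particular $\Eq{\k}{\mu}\le_B\Eq{2}{\mu}$.
\end{Thm*}

Reductions between relations of this kind also follow from stationary reflection combined with a diamond sequence
\cite{FHK,AHKM}. Fernandes, Moreno and Rinot \cite{FMR} replaced reflection by a weaker
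principle, filter reflection, which can be forced without large cardinals. Their paper is also the closest
earlier work on the negative side. They force that there is no Baire measurable reduction of
$\Eq{2}{X}$ to $\Eq{\k}{S}$ for many pairs of different stationary sets $X$ and $S$, extending results
of \cite{FHK}. To our knowledge, no model was known in which $\Eq{\k}{S}\not\le_B\Eq{2}{S}$ for even one
stationary~$S$.

We show that the following hold after adding at least $\k^+$ Cohen subsets to $\k$.
\begin{itemize}
\item The relations $\Eq{\theta}{\o}$ increase strictly with the cardinal $\theta$:
  $$\Eq{2}{\o}\ <_B\ \Eq{3}{\o}\ <_B\ \cdots\ <_B\ \Eq{\o}{\o}\ <_B\ \cdots\ <_B\ \Eq{\k}{\o}.$$
  Under mild assumptions, true if the ground model is $L$, the same holds in every cofinality $\mu<\k$.
\item For all stationary $X$ and $S$, the statement $\Eq{\k}{X}\le_B\Eq{2}{S}$ is equivalent to a
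  reflection principle. If $\k$ is inaccessible, or $\k=\l^+$ and $\l^{<\l}=\l$, the principle says that every
  stationary subset of $X$ reflects at stationarily many points of $S$.
\item If $\k=\o_1$, every Borel operation on $\Po(\o_1)/\NS$ is a Boolean polynomial.
\end{itemize}
The first two statements remain true for reductions which are merely definable. The third resembles
Veli\v{c}kovi\'c's theorem that Borel automorphisms of $\Po(\o)/\mathrm{fin}$ are trivial \cite{Vel}, but here the
maps are not assumed to preserve any structure.

The method comes from Kulikov's work \cite{Kul} on Borel equivalence relations below $E_0$. There player
\PlTwo{} of a cub game accompanies her moves with hidden approximations to the arguments of a function
which is continuous on a co-meager set. Player \PlOne{} steers the play to a prescribed limit ordinal,
if necessary along a square sequence so as to avoid a non-reflecting set on the way. We make two changes.
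The continuous function is now one which chooses a cub set witnessing an equivalence, and
the hidden object is a third function which interpolates between two given ones. The outcome is a
formula for the reduction at the limit ordinal.

\begin{Assumption}
  Throughout, $\k$ is uncountable and $\k^{<\k}=\k$. Inaccessible means strongly inaccessible.
\end{Assumption}

\section{Background on Generalized Baire Spaces and Cohen Forcing}

\begin{Notation}
  \emph{Almost all $\d$} means all $\d$ in some cub subset of $\k$. We write $X\subset_\NS Y$ if
  $X\setminus Y$ is non-stationary. The length of a sequence $p$ is $|p|$, and
  $\Delta(\eta,\xi)=\{\d\mid\eta(\d)\ne\xi(\d)\}$. For functions $g$ and $h$ on $\k$ we abbreviate
  $\{\d\mid g(\d)>h(\d)\}$ by $\{g>h\}$, and $\{h>1\}$ is read in the same way.
\end{Notation}

\begin{Def}
  A \emph{width function} is a function $g$ on $\k$ whose values are cardinals with $1\le g(\d)\le\k$. Let
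  $$[g]=\prod_{\d<\k}g(\d),\qquad T_g=\{\eta\rest\a\mid\eta\in[g],\ \a<\k\}.$$
  The basic open subsets of $[g]$ are $N_p=\{\eta\in[g]\mid p\subset\eta\}$ for $p\in T_g$.
  The \emph{Borel} sets form the least family which contains these and is closed under complements and
  unions of size $\k$. A function is Borel if preimages of open sets are Borel. A set is $\Sii$
  if it is the projection of a closed set along $\k^\k$. It is \emph{co-meager} if it includes an
  intersection of $\k$ dense open sets.
\end{Def}

We use three standard facts: co-meager sets are dense, every Borel function is continuous on
some co-meager set, and Borel sets are $\Sii$; see \cite{Hal,FHK,HK2}. The usual proofs apply to $[g]$, since
$T_g$ has size $\k$, has no maximal nodes and is closed under unions of chains of length less than $\k$.

\begin{Def}\label{def:rel}
  For $\eta,\xi\in[g]$ let $\eta=_g\xi$ if $\Delta(\eta,\xi)$ is non-stationary. A function
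  $F\colon[g]\to[h]$ is a \emph{homomorphism} if $\eta=_g\xi$ implies $F(\eta)=_hF(\xi)$. It is a
  \emph{reduction} if the converse implication holds as well.
\end{Def}

If $g$ equals $\theta$ on $S$ and $1$ elsewhere, then $\Eg{g}$ and $\Eq{\theta}{S}$ are continuously
reducible to each other. One reduction is the inclusion, and the other replaces the values outside $S$ by $0$.
So it is enough to study the relations $\Eg{g}$.

The next lemma is the familiar reason why the cub filter lacks the Property of Baire \cite{HS}.

\begin{Lemma}\label{lem:meet}
  Every $\Eg{g}$-class meets every co-meager subset of $[g]$.
\end{Lemma}
\begin{proof}
  Let $\eta\in[g]$ and let $O_j$, $j<\k$, be dense open. Choose a continuous increasing sequence of
  $p_j\in T_g$ such that $p_{j+1}$ extends $p_j\cat\eta(|p_j|)$ and $N_{p_{j+1}}\subset O_j$. Its union lies in
  every $O_j$ and agrees with $\eta$ on the cub set $\{|p_j|\mid j<\k\}$.
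\end{proof}

\begin{Def}
  Let $\nu>\k$ be a cardinal and let $\PP$ consist of the partial functions from $\nu\times\k$ to $\k$ of size
  less than $\k$, ordered by extension. A \emph{Cohen model} is a $\PP$-generic extension $V[G]$ of any
  model $V$ of ZFC in which $\k^{<\k}=\k>\o$.
\end{Def}

\begin{RemarkN}\label{rem:cohen}
  The following facts are standard \cite{Jech}.
  \begin{enumerate}
  \item $\PP$ is ${<}\k$-closed, $\k^+$-c.c.\ and weakly homogeneous. It adds no sequences of ordinals of length less than
    $\k$, and it preserves cofinalities and stationary subsets of $\k$.
  \item Any $\k$ subsets of $\k$ in $V[G]$ lie in a model $W=V[G\rest(I\times\k)]$, where $I\in V$ and $|I|=\k$.
    We call such a $W$ a \emph{base}. The model $V[G]$ is a $\PP$-generic extension of every base.
  \item If $W$ is a base and $t\in\k^{<\k}$, then there is $x\in\k^\k$ extending $t$ such that $x$ is
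    $\k^{<\k}$-generic over $W$ and $V[G]$ is a $\PP$-generic extension of $W[x]$. One of the coordinates
    of $G$ outside $I$ will do.
  \end{enumerate}
\end{RemarkN}

\begin{Def}
  \emph{Co-meager uniformization}, $\CU$, is the following statement. Every $\Sii$ set
  $A\subset\k^\k\times\k^\k$ whose first projection is co-meager includes the graph of a continuous function
  with co-meager domain.
\end{Def}

Friedman, Hyttinen and Kulikov \cite{FHK} showed that $\Delta^1_1$ sets have the Property of Baire after adding
$\k^+$ Cohen subsets. The same kind of absoluteness argument gives $\CU$.

\begin{Lemma}\label{lem:CU}
  $\CU$ holds in every Cohen model.
\end{Lemma}
\begin{proof}
  By merging the second coordinate with the $\Sii$ witness, we may assume that $A$ is closed. Let
  $$U=\{(x\rest\a,y\rest\a)\mid(x,y)\in A,\ \a<\k\},\qquad U_x=\{s\mid(x\rest|s|,s)\in U\}.$$
  Then $(x,y)\in A$ if and only if $y$ is a $\k$-branch of $U_x$. Fix dense open sets $O_j$, $j<\k$, whose
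  intersection is included in the projection of $A$. Let $W$ be a base which contains $U$ and the sets
  $\{t\mid N_t\subset O_j\}$.

  Given $t\in\k^{<\k}$, take $x$ as in Remark~\ref{rem:cohen}.3. It lies in every $O_j$, so $U_x$ has a
  $\k$-branch in $V[G]$. Working in $W[x]$, take a name and a condition of $\PP$ which forces it to be such
  a branch. A $\k$-sequence of stronger and stronger conditions deciding its initial segments produces
  a $\k$-branch of $U_x$ in $W[x]$.

  As $t$ was arbitrary, there is a $\k^{<\k}$-name $\dot y\in W$ which is forced to be a $\k$-branch of $U_{\dot x}$,
  where $\dot x$ names the generic. Now for any $x\in\k^\k$ let
  $$\Phi(x)=\bigcup\{s\mid x\rest\a\Vdash s\subset\dot y\text{ for some }\a<\k\}.$$
  The set of $x$ for which $\Phi(x)$ has length $\k$ is co-meager, and $\Phi$ is continuous on it. For these $x$
  all proper initial segments of $\Phi(x)$ are in $U_x$, so $(x,\Phi(x))\in A$.
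\end{proof}

\section{On Cub Games and Internal Reflection}

We need to know to which ordinals player \PlOne{} can steer a cub game while staying inside a given set. The
answer involves a variant of stationary reflection, modelled on Shelah's notion of approachability. It is an
instance of the filter reflection of \cite{FMR}. Fix an enumeration $\la a_i\mid i<\k\ra$ of the bounded subsets
of $\k$, and say that $a_i$ is \emph{listed before} $\d$ if $i<\d$.

\begin{Def}
  Let $\d<\k$ be a limit ordinal. An \emph{internal cub of $\d$} is a closed unbounded $e\subset\d$ such that
  $e\cap\a$ is listed before $\d$ for every $\a<\d$. For $X\subset\k$ let
  $$\Tr(X)=\{\d<\k\mid\cf(\d)>\o\text{ and }X\text{ meets every internal cub of }\d\}.$$
  We say that $X$ \emph{reflects internally in} $S$ if $\Tr(Y)\cap S$ is stationary for every stationary
  $Y\subset X$.
\end{Def}

Two enumerations list the same sets before $\d$ for almost all $\d$, so the choice of the enumeration changes
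$\Tr(X)$ only by a non-stationary set. If $\k=\o_1$, then $\Tr(X)$ is always empty.

Recall that $\square_\l$ asserts the existence of cub sets $C_\b\subset\b$ of order type at most $\l$, for limit
$\b<\l^+$, such that $C_\b=C_\d\cap\b$ whenever $\b$ is a limit point of $C_\d$. It holds in $L$ for all
infinite cardinals $\l$ \cite{Jech}.

\begin{Lemma}\label{lem:trace}
  \begin{enumerate}
  \item Let $K$ be cub. For almost all $\d$ of uncountable cofinality, $K\cap\d$ is an internal cub of $\d$,
    and the internal cubs of $\d$ are closed under finite intersections.
  \item $\Tr(\es)$ is non-stationary, and $X\subset_\NS Y$ implies $\Tr(X)\subset_\NS\Tr(Y)$.
  \item Let $\mu\le\k$ be regular, and assume that every $\a<\k$ has fewer than $\k$ subsets of size less than
    $\mu$. Then for almost all $\d$ with $\o<\cf(\d)\le\mu$, we have $\d\in\Tr(X)$ if and only if $X\cap\d$ is
    stationary in $\d$. If moreover $\mu<\k$, then $\Tr(S^\k_\mu)\cap S^\k_\mu$ is non-stationary.
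  \item If $\k=\l^+$ and $\square_\l$ holds, then every stationary $X\subset\k$ has a stationary subset $Y$ such
    that $\Tr(Y)$ is non-stationary.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  1. Almost all $\d$ are limit points of $K$ such that the family of sets listed before $\d$ contains $K\cap\a$ for
  all $\a<\d$ and is closed under finite intersections.

  2. The first claim follows from item 1. For the second, let $K$ be cub with $X\cap K\subset Y$ and let
  $\d$ be as in item 1. If an internal cub $e$ of $\d$ misses $Y$, then the internal cub $e\cap K$ misses $X$.

  3. For almost all $\d$, every bounded subset of $\d$ of size less than $\mu$ is listed before $\d$. If also
  $\o<\cf(\d)\le\mu$, then every cub of $\d$ includes one of order type $\cf(\d)$, and that one is internal.
  For the last claim, note that an ordinal of cofinality $\mu>\o$ has a cub subset disjoint from $S^\k_\mu$.
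  If $\mu=\o$, the claim holds by the definition of $\Tr$.

  4. This is the usual construction of a non-reflecting set. Choose a stationary set $Y\subset X$ of limit
  ordinals $\b$ for which the order type of $C_\b$ is the same. Let $\cf(\d)>\o$. At most one limit point of $C_\d$
  is in $Y$. So for some $\g<\d$ the set $e$ of limit points of $C_\d$ in $[\g,\d)$ is a cub of $\d$
  which misses $Y$. For $\a<\d$, the set $e\cap\a$ consists of the limit points of $C_\b$ in $[\g,\a)$, where
  $\b<\d$ is any limit point of $C_\d$ above $\a$. For almost all $\d$, all sets of this form with
  $\a,\b,\g<\d$ are listed before $\d$, and then $e$ is internal.
\end{proof}

The following is a version of the cub games of \cite{Kul} in which the length is not fixed in advance.

\begin{Def}
  Let $A\subset\k$. In round $j$ of the game $\GC(A)$, player \PlOne{} chooses $\a_j\in A$ and then player
  \PlTwo{} chooses $\b_j$ with $\a_j<\b_j<\k$. It is required that $\a_j\ge\sup_{i<j}\b_i$, with equality if $j$ is
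  a limit ordinal. A play \emph{converges to} $\d$ if its length is a limit ordinal and the supremum of its moves
  is $\d$. We do not require $\d\in A$.
\end{Def}

\begin{Lemma}\label{lem:steer}
  Let $A\subset\k$ be unbounded and let $\sigma$ be a strategy of \PlTwo{} in $\GC(A)$. For almost all
  $\d\notin\Tr(\k\setminus A)$, some play which follows $\sigma$ converges to $\d$.
\end{Lemma}
\begin{proof}
  Say that \PlOne{} \emph{plays from} a set $a\subset A$ if he always chooses the least element of $a$ which is at
  least $\sup_{i<j}\b_i$, and stops when there is none. If $a$ is closed in its supremum, these moves are legal,
  because $\sup_{i<j}\b_i=\sup_{i<j}\a_i$ for limit $j$.

  If $a_i$ is a subset of $A$ which is closed in $\k$, let $\ell(i)$ be the supremum of the moves made when \PlOne{} plays from
  $a_i$ against $\sigma$. Otherwise let $\ell(i)=0$. Since $a_i$ is bounded and $\k$ is regular, $\ell(i)<\k$.
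  Almost all $\d$ are limit points of $A$, are closed under $\ell$, and have all their finite subsets listed
  before $\d$. Fix such a $\d\notin\Tr(\k\setminus A)$.

  There is an internal cub $e\subset A$ of $\d$. If $\cf(\d)>\o$, this is the definition of $\Tr$. If
  $\cf(\d)=\o$, take a cofinal subset of $A\cap\d$ of order type $\o$. Let \PlOne{} play from $e$ against $\sigma$.
  Suppose he has just chosen $\a_j$. Then $e\cap(\a_j+1)=a_i$ for some $i<\d$, and the play up to the end of
  round $j$ is the play from $a_i$. Hence $\b_j\le\ell(i)<\d$, and he can move again. At a limit round he can
  move unless the supremum of the earlier moves is $\d$. So the play converges to $\d$.
\end{proof}

\section{Main Results}

We first state the two main theorems and derive their consequences. The theorems are proved in
Section~\ref{ssec:proofs}. In both of them $g$ and $h$ are width functions.

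\begin{Thm}\label{thm:form}
  Assume $\CU$. Let $F\colon[g]\to[h]$ be a homomorphism which is Borel, or just continuous on a co-meager set.
  For every $\eta\in[g]$ there are functions $H_\d\colon g(\d)\to h(\d)$, $\d<\k$, such that for every $\xi\in[g]$
  $$F(\xi)(\d)=H_\d(\xi(\d))\quad\text{for almost all }\d\notin\Tr(\Delta(\eta,\xi)).$$
\end{Thm}

\begin{Thm}\label{thm:red}
  \begin{enumerate}
  \item Assume $\CU$. If some reduction of $\Eg{g}$ to $\Eg{h}$ is continuous on a co-meager set, in particular if
    $\Eg{g}\le_B\Eg{h}$, then $\{g>h\}$ reflects internally in $\{h>1\}$.
  \item In a Cohen model, suppose that $\{g>h\}$ reflects internally in $\{h>1\}$ and that no $\d$ satisfies
    $1<g(\d)\le h(\d)<2\cdot g(\d)$. Then there is a continuous reduction of $\Eg{g}$ to $\Eg{h}$.
  \end{enumerate}
\end{Thm}

\begin{Remark}
  The inequalities excluded in item 2 can hold only if $g(\d)$ and $h(\d)$ are finite. We do not have an exact criterion
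  which covers all such pairs of width functions. None is needed for the corollaries.
\end{Remark}

\subsection{Corollaries}

By Lemma~\ref{lem:CU}, whatever is derived from $\CU$ below holds in every Cohen model.

\begin{Cor}\label{cor:strict}
  Assume $\CU$. Let $S\subset\k$ be stationary, and assume one of the following:
  \begin{enumerate}
  \item $S\subset S^\k_\o$,
  \item $S\subset S^\k_\mu$ and $|\a|^{<\mu}<\k$ for all $\a<\k$ (the latter holds if $\k$ is inaccessible),
  \item $\k=\l^+$ and $\square_\l$ holds.
  \end{enumerate}
  Then $\Eq{\theta'}{S}<_B\Eq{\theta}{S}$ for all cardinals $2\le\theta'<\theta\le\k$. In particular
  $\Eq{\k}{S}\not\le_B\Eq{2}{S}$.
\end{Cor}
\begin{proof}
  The inclusion reduces $\Eq{\theta'}{S}$ to $\Eq{\theta}{S}$. Let $g$ and $h$ equal $\theta$ and $\theta'$
  respectively on $S$, and $1$ elsewhere. Then $\{g>h\}=\{h>1\}=S$. By items 3 and 4 of Lemma~\ref{lem:trace}, $S$
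  does not reflect internally in itself. So $\Eg{g}\not\le_B\Eg{h}$ by Theorem~\ref{thm:red}.1.
\end{proof}

\begin{Cor}\label{cor:indep}
  If ZFC is consistent, then so is ZFC together with GCH and the statement that
  $\Eq{3}{\mu}\not\le_B\Eq{2}{\mu}$, and hence $\Eq{\k}{\mu}\not\le_B\Eq{2}{\mu}$, for all infinite regular
  $\mu<\k$. Thus the Question is independent of ZFC.
\end{Cor}
\begin{proof}
  Force over $L$ with the Easton support iteration which adds $\k^+$ Cohen subsets to each uncountable regular
  $\k$. By the standard analysis of such iterations \cite{Jech}, GCH and cofinalities are preserved, and no
  subsets of $\k$ are added after stage $\k$. So $\CU$, which holds at $\k$ after that stage, holds there in the final
  model. In this model $\k$ is either inaccessible or a successor $\l^+$, and in the second case the
  $\square_\l$-sequence of $L$ is still a $\square_\l$-sequence. Now apply Corollary~\ref{cor:strict}. The opposite answer
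  holds in $L$ by the theorem of \cite{HKM} quoted in the introduction.
\end{proof}

\begin{Cor}\label{cor:char}
  In a Cohen model, let $X,S\subset\k$ be stationary and let $\theta,\theta'$ be cardinals in $[2,\k]$. Assume that
  $\theta'<\theta$ or that $X\cap S=\es$. Then
  $$\Eq{\theta}{X}\le_B\Eq{\theta'}{S}\iff X\text{ reflects internally in }S.$$
  If $\k$ is inaccessible, or $\k=\l^+$ and $\l^{<\l}=\l$, then this holds if and only if for every stationary
  $Y\subset X$ there are stationarily many $\d\in S$ such that $\cf(\d)>\o$ and $Y\cap\d$ is stationary in $\d$.
\end{Cor}
\begin{proof}
  The corresponding width functions satisfy $\{g>h\}=\{g>1\}=X$ and $\{h>1\}=S$, so both parts of
  Theorem~\ref{thm:red} apply. For the last claim use Lemma~\ref{lem:trace}.3 with $\mu=\k$ or $\mu=\l$.
\end{proof}

For example, let $S$ be the set of regular cardinals below $\k$ in a Cohen model. Then
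$\Eq{\k}{S}\le_B\Eq{2}{S}$ holds if $\k$ is weakly compact there, and fails if $\k$ is the least Mahlo cardinal.

\begin{Cor}\label{cor:order}
  Assume $\CU$, and that $\k=\o_1$ or that $\k=\l^+$ and $\square_\l$ holds. Then for all width functions $g$ and $h$,
  $$\Eg{g}\le_B\Eg{h}\iff g(\d)\le h(\d)\text{ for almost all }\d.$$
\end{Cor}
\begin{proof}
  If $\{g>h\}$ is non-stationary, a reduction is obtained by replacing the values on this set by $0$. If it is
  stationary, it has a stationary subset $Y$ with $\Tr(Y)$ non-stationary, and Theorem~\ref{thm:red}.1 applies.
\end{proof}

\begin{Cor}\label{cor:poly}
  Assume $\k=\o_1$ and $\CU$. Let $F\colon\Po(\o_1)^n\to\Po(\o_1)$ be a Borel function which respects equality
  modulo $\NS$. Then there are sets $B_s\subset\o_1$, $s\in2^n$, such that for all $A_0,\dots,A_{n-1}$
  $$F(A_0,\dots,A_{n-1})=\bigcup_{s\in2^n}\Big(B_s\cap\bigcap_{i<n}A_i^{s(i)}\Big)\quad\text{modulo }\NS,$$
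  where $A^1=A$ and $A^0=\o_1\setminus A$.
\end{Cor}
\begin{proof}
  Apply Theorem~\ref{thm:form} with the constant width functions $2^n$ and $2$ and with any $\eta$. The
  operation $\Tr$ has only empty values, so $B_s=\{\d\mid H_\d(s)=1\}$ works.
\end{proof}

\subsection{Preparing for the Proofs}

Fix width functions $g$ and $h$. Lemmas \ref{lem:stable}--\ref{lem:game} use neither $\CU$ nor forcing. We begin
with a tree of approximations to a pair of equivalent functions.

\begin{Def}
  Let $R$ be the set of quadruples $r=(p,q,c,w)$ such that for some $\a<\k$, called the length $|r|$ of $r$,
  \begin{itemize}
  \item $p,q\in T_g$ and $w\in\k^{<\k}$ all have length $\a$,
  \item $c\subset\a$ is closed in $\a$, and $p$ and $q$ agree on $c$.
  \end{itemize}
  A node $(p',q',c',w')$ \emph{extends} $r$ if $p\subset p'$, $q\subset q'$, $w\subset w'$ and $c=c'\cap|r|$.
  The space of $\k$-branches of $R$ is denoted by $[R]$, and its elements are written $x=(\eta,\zeta,C,w)$.
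\end{Def}

The coordinate $w$ is there only to give every node exactly $\k$ immediate successors. Since $R$ is also closed
under unions of chains of length less than $\k$, it is isomorphic to $\k^{<\k}$, and $[R]$ is homeomorphic to $\k^\k$.

\begin{RemarkN}\label{rem:ext}
  Let $r=(p,q,c,w)\in R$. Let $p'\supsetneq p$ and $q'\supsetneq q$ in $T_g$ and $w'\supset w$ have a common length.
  There are two ways to extend $r$.
  \begin{itemize}
  \item[(E1)] If $p'(|r|)=q'(|r|)$, then $(p',q',c\cup\{|r|\},w')\in R$.
  \item[(E2)] If $|r|$ is zero or a successor, then $(p',q',c,w')\in R$.
  \end{itemize}
  By (E1), every extension of $p$ is the first coordinate of an extension of $r$, and similarly for $q$ and the
  second coordinate. So for every co-meager $M\subset[g]$, co-meagerly many branches $(\eta,\zeta,C,w)$ have
  $\eta,\zeta\in M$. Again by (E1), $C$ is cub for co-meagerly many branches.
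\end{RemarkN}

\begin{Def}\label{def:witness}
  Let $M\subset[g]$ be co-meager and let $F\colon M\to[h]$ be continuous. A \emph{witness} for $F$ is a
  continuous function $\Phi$ from a co-meager set $Z\subset[R]$ to $2^\k=\Po(\k)$ such that for every
  $x=(\eta,\zeta,C,w)\in Z$,
  $$\eta,\zeta\in M,\quad\Phi(x)\text{ is cub},\quad\text{and }F(\eta)\text{ and }F(\zeta)\text{ agree on }\Phi(x).$$
  A node $r\in R$ \emph{secures} $\g$ if $\g\in\Phi(x)$ for all $x\in Z$ which pass through $r$.

  A node $p\in T_g$ of length $\d$ is \emph{stable} if, for each $a<g(\d)$, the value $F(\eta)(\d)$ is the same for
  all $\eta\in M$ which extend $p\cat a$. This value is then denoted by $H_p(a)$, so that
  $H_p\colon g(\d)\to h(\d)$.
\end{Def}

In the next three lemmas $M$, $F$, $Z$ and $\Phi$ are as in this definition.

\begin{Lemma}\label{lem:stable}
  If $r=(p,q,c,w)$ secures its own length, then $p$ and $q$ are stable and $H_p=H_q$.
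\end{Lemma}
\begin{proof}
  Let $\d=|r|$ and $a<g(\d)$. Take any $\eta,\zeta\in M$ which extend $p\cat a$ and $q\cat a$ respectively. Such
  functions exist because $M$ is dense, so it suffices to show that $F(\eta)(\d)=F(\zeta)(\d)$.

  By continuity there is $\b>\d$ such that $F(\cdot)(\d)$ is constant on each of $M\cap N_{\eta\rest\b}$ and
  $M\cap N_{\zeta\rest\b}$. By (E1), $r$ has an extension whose first two coordinates are $\eta\rest\b$ and
  $\zeta\rest\b$. Let $x=(\eta',\zeta',C',w')\in Z$ pass through this extension. Then $\d\in\Phi(x)$, so
  \[F(\eta)(\d)=F(\eta')(\d)=F(\zeta')(\d)=F(\zeta)(\d).\qedhere\]
\end{proof}

Say that $r\in R$ \emph{lies over} $\eta$ if its first coordinate is an initial segment of $\eta$. Let $M^*$ be the
set of $\eta\in M$ with the following property:
\begin{itemize}
\item[$(*)$] every $r\in R$ which lies over $\eta$ has an extension $r'$ of successor length which lies over $\eta$
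  and secures some $\g$ with $|r|\le\g<|r'|$.
\end{itemize}

\begin{Lemma}\label{lem:Mstar}
  $M^*$ is co-meager.
\end{Lemma}
\begin{proof}
  For $r=(p,q,c,w)\in R$, let $O_r$ be the set of $\eta\in[g]$ such that either $r$ does not lie over $\eta$ or there is
  $r'$ as in $(*)$. This set is open. Since $|R|=\k$, it remains to show that it is dense, and for this it is enough to
  meet $N_{p'}$ for every $p'\supsetneq p$.

  Extend $r$ to a node with first coordinate $p'$, and choose $x\in Z$ through that node. Pick $\g\in\Phi(x)$ with
  $\g\ge|r|$. By the continuity of $\Phi$, all sufficiently long initial segments of $x$ secure $\g$. So the first
  coordinate of $x$ is in $O_r\cap N_{p'}$.
\end{proof}

The next lemma is the heart of the paper. The two functions in it need not be equivalent.

\begin{Lemma}\label{lem:game}
  Suppose that $\eta^0,\eta^1\in M^*$ agree on an unbounded set. Then for almost all
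  $\d\notin\Tr(\Delta(\eta^0,\eta^1))$, the nodes $\eta^0\rest\d$ and $\eta^1\rest\d$ are stable and
  $H_{\eta^0\rest\d}=H_{\eta^1\rest\d}$.
\end{Lemma}
\begin{proof}
  Let $A=\k\setminus\Delta(\eta^0,\eta^1)$. We describe a strategy $\sigma$ for \PlTwo{} in $\GC(A)$. On the side she
  keeps extending two nodes $r^0,r^1\in R$, and she maintains the following:
  \begin{itemize}
  \item[(a)] $r^0$ lies over $\eta^0$ and $r^1$ lies over $\eta^1$,
  \item[(b)] $r^0$ and $r^1$ have the same second coordinate $q$,
  \item[(c)] at the end of round $j$ both nodes have length $\b_j$, which is a successor ordinal, and each of them
    secures an ordinal between $\a_j$ and $\b_j$.
  \end{itemize}
  She starts with the root of $R$ and takes unions at limit rounds. So at the beginning of round $j$ the nodes have
  length $\sup_{i<j}\b_i$. After \PlOne{} has chosen $\a_j$, she takes four steps. In all of them the first
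  coordinates follow $\eta^0$ and $\eta^1$.
  \begin{enumerate}
  \item If the length of the nodes is less than $\a_j$, then $j$ is not a limit, so this length is zero or a
    successor. In that case she extends both nodes to length $\a_j$ by (E2), filling $q$ with zeros.
  \item Since $\a_j\in A$, she can put $q(\a_j)=\eta^0(\a_j)=\eta^1(\a_j)$ and extend both nodes to length $\a_j+1$
    by (E1).
  \item She extends $r^0$ by applying $(*)$ to $\eta^0$. This lengthens $q$. As $r^1$ has successor length, she can
    extend it by (E2) to a node whose second coordinate is the new $q$.
  \item Both nodes again have successor length. She repeats step 3 with the indices $0$ and $1$ exchanged, and
    plays the resulting length as $\b_j$.
  \end{enumerate}
  All choices are made according to a fixed well-ordering of $R$. This defines $\sigma$, and (a)--(c) are preserved.

  By Lemma~\ref{lem:steer}, for almost all $\d\notin\Tr(\Delta(\eta^0,\eta^1))$ some play which follows $\sigma$
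  converges to $\d$. The unions of the nodes built in this play have the form
  $$(\eta^0\rest\d,q,c^0,w^0)\quad\text{and}\quad(\eta^1\rest\d,q,c^1,w^1).$$
  By (c), each of them secures unboundedly many ordinals below $\d$. The values of $\Phi$ are closed, so each of
  them secures $\d$. Two applications of Lemma~\ref{lem:stable} give stability and
  $H_{\eta^0\rest\d}=H_q=H_{\eta^1\rest\d}$.
\end{proof}

The reduction in Theorem~\ref{thm:red}.2 will be built from a diamond sequence which guesses at reflection
points. This way of obtaining reductions is due to \cite{FHK} and, for general filters, to \cite{FMR}. We include the
proofs for the version needed here.

\begin{Lemma}\label{lem:diamond}
  In a Cohen model, for every $S\subset\k$ there is a sequence $\la d_\d\mid\d<\k\ra$ of elements of $\k^{<\k}$ with the
  following property. If $Y\subset\k$, $\eta\in\k^\k$ and $\Tr(Y)\cap S$ is stationary, then
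  $\{\d\in\Tr(Y)\cap S\mid d_\d=\eta\rest\d\}$ is stationary.
\end{Lemma}
\begin{proof}
  Let $W$ be a base which contains $S$, the sequence $\la a_i\mid i<\k\ra$ and an enumeration $\la t_i\mid i<\k\ra$ of
  $\k^{<\k}$. Write $V[G]=W[G']$, where $G'$ is $\PP$-generic over $W$. Let $d_\d=t_i$, where $i$ is the value of
  $\bigcup G'$ at $(0,\d)$.

  Suppose that $Y$ and $\eta$ form a counterexample, as shown by a cub set $K$. Take names for them in $W$ and a
  condition $u\in G'$ which forces that $\dot K$ is cub and that $\dot d_\d\ne\dot\eta\rest\d$ for all
  $\d\in\dot K\cap\Tr(\dot Y)\cap S$. In $W[G']$ choose a continuous $\subset$-increasing sequence
  $\la u_\a\mid\a<\k\ra$ in $G'$ such that $u_0=u$ and $u_{\a+1}$ decides $\dot\eta\rest\a$, $\dot Y\cap\a$ and
  $\dot K\cap\a$.

  For almost all $\d$ we have $\dom u_\d\subset\nu\times\d$. Pick such a $\d\in\Tr(Y)\cap S$ which is a limit point
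  of $K$. The condition $u_\d$ decides $\dot\eta\rest\d$, $\dot Y\cap\d$ and $\dot K\cap\d$. Since $\PP$ adds no subsets
  of $\d$, it forces $\d\in\dot K\cap\Tr(\dot Y)$. But $(0,\d)\notin\dom u_\d$, so some extension of $u_\d$ forces
  $\dot d_\d=\dot\eta\rest\d$. This contradicts the choice of $u$.
\end{proof}

\subsection{Proofs of the Main Theorems}\label{ssec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:form}]
  Let $M\subset[g]$ be an intersection of $\k$ dense open sets such that $F\rest M$ is continuous. Consider the set
  of pairs $(x,D)\in[R]\times2^\k$, where $x=(\eta',\zeta',C,w)$, such that
  $$\eta',\zeta'\in M,\quad D\text{ is cub},\quad\text{and }F(\eta')\text{ and }F(\zeta')\text{ agree on }D.$$
  This set is Borel. Since $F$ is a homomorphism, its projection contains every $x$ for which $\eta',\zeta'\in M$ and $C$
  is cub. So the projection is co-meager by Remark~\ref{rem:ext}, and $\CU$ provides a witness $\Phi$ for $F\rest M$.
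  Let $M^*$ be the co-meager set of Lemma~\ref{lem:Mstar}.

  Given $\eta$, use Lemma~\ref{lem:meet} to find $\eta^*\in M^*$ with $\eta^*=_g\eta$. Let $H_\d=H_{\eta^*\rest\d}$ if
  $\eta^*\rest\d$ is stable, and let $H_\d$ be constantly $0$ otherwise.

  Now let $\xi\in[g]$. The functions which agree with $\eta^*$ on an unbounded set form a co-meager set. By
  Lemma~\ref{lem:meet} there is such a function $\xi^*\in M^*$ with $\xi^*=_g\xi$. The sets $\Delta(\eta,\xi)$ and
  $\Delta(\eta^*,\xi^*)$ are equal modulo $\NS$, and by Lemma~\ref{lem:trace}.2 so are their images under $\Tr$.
  Therefore, for almost all $\d\notin\Tr(\Delta(\eta,\xi))$,
  $$F(\xi)(\d)=F(\xi^*)(\d)=H_{\xi^*\rest\d}(\xi^*(\d))=H_{\eta^*\rest\d}(\xi^*(\d))=H_\d(\xi(\d)).$$
  The first equality holds because $F$ is a homomorphism, the next two by Lemma~\ref{lem:game}, and the last because
  $\xi^*=_g\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
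  Write $B=\{g>h\}$ and $S=\{h>1\}$.

  1. Let $F$ be a reduction which is continuous on a co-meager set. Suppose that $Y\subset B$ is stationary and
  $\Tr(Y)\cap S$ is not. Apply Theorem~\ref{thm:form} with $\eta$ constantly $0$. For $\d\in Y$ the function $H_\d$ is
  not injective, because $g(\d)>h(\d)$. So there are $\xi,\xi'\in[g]$ which vanish outside $Y$ and satisfy
  $$\xi(\d)\ne\xi'(\d)\quad\text{and}\quad H_\d(\xi(\d))=H_\d(\xi'(\d))\qquad\text{for all }\d\in Y.$$
  Both $\Delta(\eta,\xi)$ and $\Delta(\eta,\xi')$ are subsets of $Y$. Hence for almost all $\d\in S$
  $$F(\xi)(\d)=H_\d(\xi(\d))=H_\d(\xi'(\d))=F(\xi')(\d).$$
  Outside $S$ both $F(\xi)$ and $F(\xi')$ vanish. Thus $F(\xi)=_hF(\xi')$, although $\Delta(\xi,\xi')=Y$ is stationary.
  This is a contradiction.

  2. For each $\d$ choose functions $k^0_\d,k^1_\d\colon g(\d)\to h(\d)$ which are injective if $\d\notin B$ and have
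  disjoint ranges if $\d\in S$. This is possible. If $\d\notin S$, take the zero function twice. If $\d\in S\cap B$, take
  the constants $0$ and $1$. If $\d\in S\setminus B$, then $h(\d)\ge2\cdot g(\d)$ by the hypothesis.

  Let $\la d_\d\mid\d<\k\ra$ be given by Lemma~\ref{lem:diamond} for $S$. For $\eta\in[g]$ let $\varepsilon_\eta(\d)=1$ if
  $\cf(\d)>\o$, $|d_\d|=\d$ and $\eta$ agrees with $d_\d$ on an internal cub of $\d$. Otherwise let
  $\varepsilon_\eta(\d)=0$. Put
  $$F(\eta)(\d)=k_\d^{\varepsilon_\eta(\d)}(\eta(\d)).$$
  This value depends only on $\eta\rest(\d+1)$, so $F$ is continuous.

  If $\eta$ and $\xi$ agree on a cub set, then $\varepsilon_\eta(\d)=\varepsilon_\xi(\d)$ for almost all $\d$ by
  Lemma~\ref{lem:trace}.1. So $F(\eta)=_hF(\xi)$.

  Suppose that $\Delta(\eta,\xi)$ is stationary. Every $\d\in\Delta(\eta,\xi)\setminus B$ satisfies $1<g(\d)\le h(\d)$.
  For such $\d$ the functions $k^0_\d$ and $k^1_\d$ are injective with disjoint ranges, so $F(\eta)(\d)\ne F(\xi)(\d)$.
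  We may therefore assume that $Y=\Delta(\eta,\xi)\cap B$ is stationary. Then $\Tr(Y)\cap S$ is stationary, so
  stationarily many $\d\in\Tr(Y)\cap S$ have $d_\d=\eta\rest\d$. Almost all of these $\d$ have an internal cub, so
  $\varepsilon_\eta(\d)=1$. On the other hand $\varepsilon_\xi(\d)=0$, because every internal cub of $\d$ meets $Y$.
  Since $\d\in S$, it follows that $F(\eta)(\d)\ne F(\xi)(\d)$. Hence $F$ is a reduction.
\end{proof}

\section{On Definable Reductions}

Call a function \emph{definable} if it is definable from ordinals and subsets of $\k$. In a Cohen model such
functions give no new reductions between the relations of Corollaries \ref{cor:strict}, \ref{cor:char} and~\ref{cor:order}:

\begin{Thm}\label{thm:def}
  In a Cohen model, if there is a definable reduction of $\Eg{g}$ to $\Eg{h}$, then $\{g>h\}$ reflects internally in
  $\{h>1\}$.
\end{Thm}

\begin{RemarkN}
  Theorem~\ref{thm:form} does not extend to definable homomorphisms. The map which sends the stationary subsets of $\o_1$ to
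  $\o_1$ and the others to $\es$ is not a Boolean polynomial. So the proof below stays with generic functions and
  uses Lemma~\ref{lem:game} directly.
\end{RemarkN}

\begin{proof}[Proof of Theorem \ref{thm:def}]
  Let $F$ be a definable reduction. Suppose that $Y\subset\{g>h\}$ is stationary and $\Tr(Y)\cap\{h>1\}$ is not. We may
  assume that $Y$ consists of limit ordinals. Let $W$ be a base which contains $g$, $h$, $Y$ and the parameters of $F$.
  Call a branch $z$ of $T_g$ or of $R$ \emph{typical} if it is generic for that tree over $W$ and $V[G]$ is a
  $\PP$-generic extension of $W[z]$.

  By Remark~\ref{rem:cohen}.3, every node of $R$ lies on a typical branch. If $(\eta,\zeta,C,w)$ is typical, then so are
  $\eta$ and $\zeta$. Indeed, by Remark~\ref{rem:ext} the first coordinate map $R\to T_g$ is a projection of forcing
  notions. Its quotient is the tree of nodes lying over $\eta$, which is isomorphic to $\k^{<\k}$ in $W[\eta]$, and
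  $\k^{<\k}\times\PP$ is equivalent to $\PP$. The argument for $\zeta$ is symmetric. In particular every node of $T_g$ lies
  on a typical branch.

  \emph{A continuous function with a witness.} If $\eta$ is typical, then by weak homogeneity $F(\eta)$ is the set of pairs
  $(\d,b)$ such that $\PP$ forces $F(\eta)(\d)=b$ over $W[\eta]$. So there is a single $T_g$-name $\dot f\in W$ with
  $F(\eta)=\dot f^\eta$ for all typical $\eta$. Since typical branches are dense, $\dot f$ is forced to be in $[h]$. Let $M$
  be the co-meager set of $\eta\in[g]$ such that each value of $\dot f$ is decided by some initial segment of $\eta$, and
  let $F^*(\eta)$ be the function so decided. Then $F^*$ is continuous on $M$, and it agrees with $F$ on typical branches.

  If $x=(\eta,\zeta,C,w)$ is typical, then $C$ is cub, so $\dot f^\eta$ and $\dot f^\zeta$ agree on a cub set. As $\PP$
  preserves stationary sets, there is such a cub set in $W[x]$. Hence some $R$-name $\dot D\in W$ is forced to be a cub set on
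  which the interpretations of $\dot f$ by the first two coordinates agree. For $x=(\eta,\zeta,C,w)\in[R]$ let $\Phi(x)$ be the set of
  ordinals forced into $\dot D$ by initial segments of $x$. Let $Z$ be the set of $x$ such that $\eta,\zeta\in M$, $\Phi(x)$
  is unbounded, and every statement $\g\in\dot D$ is decided by an initial segment of $x$. Then $Z$ is co-meager and $\Phi$ is
  continuous on $Z$. For $x\in Z$ and $\a<\k$, a single initial segment of $x$ decides $\dot D\cap\a$ and both
  interpretations of $\dot f\rest\a$. It follows that $\Phi(x)$ is closed and that $F^*(\eta)$ and $F^*(\zeta)$ agree on it.
  So $\Phi\rest Z$ is a witness for $F^*$.

  For this witness, $r$ secures $\g$ if and only if $r\Vdash\g\in\dot D$. Similarly, $p$ is stable if and only if every
  immediate successor of $p$ decides $\dot f(|p|)$. So the map $p\mapsto H_p$ belongs to $W$, and the dense open sets $O_r$ of
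  Lemma~\ref{lem:Mstar} are coded in $W$. In particular all typical branches of $T_g$ are in $M^*$.

  \emph{Two functions with equivalent images.} Work in $W$. If $p$ is stable and $|p|\in Y$, let $\tau_p$ be a transposition of
  two elements of $g(|p|)$ which have the same value under $H_p$. For all other $p\in T_g$ let $\tau_p$ be the identity. Now take
  a typical $\eta$ and put
  $$\xi(\d)=\tau_{\eta\rest\d}(\eta(\d)).$$
  The map $\eta\mapsto\xi$ is induced by an automorphism of $T_g$ which lies in $W$, so $\xi$ is typical. Since
  $\Delta(\eta,\xi)\subset Y$, the two functions agree at all successor ordinals. By Lemma~\ref{lem:game}, for almost all $\d$
  with $h(\d)>1$,
  $$F(\xi)(\d)=H_{\eta\rest\d}(\xi(\d))=H_{\eta\rest\d}(\eta(\d))=F(\eta)(\d).$$
  Thus $F(\xi)=_hF(\eta)$.

  As $F$ is a reduction, $\Delta(\eta,\xi)$ is non-stationary in $V[G]$, and so also in $W[\eta]$. Take $p\subset\eta$ and a
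  $T_g$-name $\dot K$ such that $p$ forces $\dot K$ to be a cub set disjoint from $\Delta(\dot\eta,\dot\xi)$. For almost all
  $\d$, the node $\eta\rest\d$ extends $p$ and forces unboundedly many ordinals below $\d$ into $\dot K$, so it forces
  $\d\in\dot K$. For almost all $\d$ it is also stable, by Lemma~\ref{lem:game} with $\eta^0=\eta^1=\eta$. Choose $\d\in Y$
  with both properties, and let $a$ be a point moved by $\tau_{\eta\rest\d}$. Then $(\eta\rest\d)\cat a$ extends $p$ and forces
  $\d\in\dot K\cap\Delta(\dot\eta,\dot\xi)$, a contradiction.
\end{proof}

\end{document}
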